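\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Higher Correlation Inequalities for Bipartite Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sahi conjectured that the FKG inequality extends to an inequality
$E_n(f_1,\dots,f_n)\geq0$ for any number of nonnegative increasing functions. Lieb and Sahi proved this on the unit square, and for boxes in any dimension.

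We prove it, for every $n$ and in every dimension, for all sums of products of nonnegative increasing functions of two independent variables, provided that the pairs of variables which occur form a bipartite graph. The two theorems of Lieb and Sahi are the cases of one edge and of no edge. On finite lattices each side may carry an arbitrary FKG measure. We also prove the inequality for monotone Boolean formulas on $\beta$-acyclic hypergraphs. For arbitrary increasing events we prove it to leading order at low density, by identifying the leading coefficients with dimensions of Lie algebra homology groups. The general conjecture is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about an extension of the Fortuin--Kasteleyn--Ginibre inequality \cite{FKG} from two functions to $n$ functions. For bounded random variables $f_1,\dots,f_n$ and $C\subseteq[n]=\{1,\dots,n\}$, write $f_C=\prod_{i\in C}f_i$ and put
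\begin{equation}\label{En}
E_n(f_1,\dots,f_n)=\sum_{\pi}(-1)^{|\pi|-1}\prod_{C\in\pi}(|C|-1)!\;\E f_C ,
\end{equation}
where $\pi$ runs over the partitions of $[n]$. Thus $E_2$ is the covariance, and
\[
E_3(f,g,h)=2\,\E(fgh)-\E f\,\E(gh)-\E g\,\E(fh)-\E h\,\E(fg)+\E f\,\E g\,\E h .
\]
An \emph{FKG measure} on a finite distributive lattice is a probability measure with $\mu(a)\mu(b)\leq\mu(a\vee b)\mu(a\wedge b)$. Sahi \cite{Sa} conjectured that $E_n\geq 0$ for all $n$, all FKG measures and all nonnegative increasing functions. The first few of these functionals had been considered by Richards \cite{Ri}.

Sahi proved his conjecture for product measures on $\{0,1\}^d$ and nonnegative combinations of monomials. Lieb and Sahi \cite{LS} proved it for all monotone functions on the unit square, and for monotone indicator functions of boxes in any dimension. Even for $n=3$ and product measures the general statement is a well-known problem; see Kahn \cite{Ka}. We do not solve that problem. We prove the conjecture, for all $n$, for classes of functions in arbitrarily many variables which contain the three cases just listed.

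\subsection{Main theorems}

Let $P$ and $Q$ be finite distributive lattices.

\begin{definition}\label{bip}
A function $f:P\times Q\to[0,\infty)$ is \emph{bipartite} if it is increasing in both arguments and
\begin{equation}\label{tw}
f(a,x)\,f(b,y)\leq f(a\vee b,\,x\wedge y)\,f(a\wedge b,\,x\vee y)
\end{equation}
for all $a,b\in P$ and $x,y\in Q$.
\end{definition}

Condition \eqref{tw} is log-supermodularity after the order of $Q$ has been reversed, a signed form of total positivity as in Karlin and Rinott \cite{KR}. Monotonicity, on the other hand, refers to the original order. Products of bipartite functions are bipartite. If $P$ and $Q$ are chains, the indicator function of \emph{every} up-set is bipartite (Lemma \ref{chains}).

By a \emph{$k$-cover} of a finite set, $k\geq1$, we mean a list $C_1,\dots,C_m$ of nonempty subsets, repetitions allowed, such that each element lies in exactly $k$ of them.

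\begin{theorem}\label{first}
Let $\mu$ and $\nu$ be FKG measures on $P$ and $Q$, and give $P\times Q$ the measure $\mu\otimes\nu$.

(a) If $f_1,\dots,f_n$ are bipartite, then for every $k$-cover $C_1,\dots,C_m$ of $[n]$,
\begin{equation}\label{cover}
\prod_{j=1}^m\E f_{C_j}\leq\big(\E f_{[n]}\big)^k .
\end{equation}

(b) If $f_1,\dots,f_n$ are nonnegative linear combinations of bipartite functions, then $E_n(f_1,\dots,f_n)\geq0$.
\end{theorem}

The second theorem allows a single constraint to involve many variables. Let $\cH$ be a hypergraph on a finite set $V$. A vertex is a \emph{nest point} if the edges containing it are totally ordered by inclusion. To \emph{delete} a vertex is to remove it from $V$ and from each edge. Call $\cH$ \emph{reducible} if successive deletions of nest points lead to a hypergraph whose edges have at most two elements, and whose two-element edges form a bipartite graph. In particular the $\beta$-acyclic hypergraphs, for which all vertices can be deleted in this way, are reducible.

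\begin{theorem}\label{second}
Let $\cH$ be reducible, and give $\{0,1\}^V$ any product measure. Suppose that each $f_i$ is a nonnegative linear combination of products of functions $\max_{v\in S}x_v$, where $S$ runs over the nonempty edges of $\cH$. Then $E_n(f_1,\dots,f_n)\geq0$.
\end{theorem}

The third theorem makes no structural assumption, but it is only asymptotic. We identify $\{0,1\}^V$ with the set of subsets of $V$. We let each $v$ be present independently with probability $p_v$, and write $p^\omega=\prod_{v\in\omega}p_v$.

\begin{theorem}\label{third}
Let $A_1,\dots,A_n\subseteq\{0,1\}^V$ be nonempty up-sets. To each minimal element $\omega$ of $\bigcap_iA_i$ one can attach an $\mathbb N^n$-graded Lie algebra $\g_\omega$ with the following properties.

(a) The coefficient of $p^\omega$ in the polynomial $E_n(\one_{A_1},\dots,\one_{A_n})$ is
\[
e_\omega=\dim H_1(\g_\omega)_{(1,\dots,1)}\geq0 .
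\]

(b) There is a constant $K$, depending only on the sets $A_i$, such that
\[
\Big|E_n(\one_{A_1},\dots,\one_{A_n})-\sum_\omega e_\omega p^\omega\Big|
\leq K\,\max_vp_v\cdot\PP\Big(\bigcap_iA_i\Big).
\]
\end{theorem}

\subsection{Applications}

The following form of Theorem \ref{first} does not mention lattices.

\begin{corollary}\label{graph}
Let $\Gamma$ be a finite bipartite graph, and let $\xi_v$ be independent real random variables indexed by its vertices. Let $\mathcal K_\Gamma$ consist of the finite sums of finite products of random variables
\[
\varphi(\xi_v),\qquad \psi(\xi_u,\xi_v)\quad(uv\text{ an edge of }\Gamma),
\]
where $\varphi$ and $\psi$ are bounded, nonnegative, increasing Borel functions. Then $E_n(f_1,\dots,f_n)\geq0$ for all $n$ and all $f_1,\dots,f_n\in\mathcal K_\Gamma$.
\end{corollary}

When $\Gamma$ is a single edge this is the theorem of \cite{LS} on the square. When $\Gamma$ has no edges it is the theorem of \cite{LS} on boxes. The graph may now have cycles and unbounded degrees. For instance, in site percolation on $\mathbb Z^d$ one may take $f_i$ to be the indicator that every edge in a given finite set $F_i$ has an open endpoint.

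Here are two further cases. Let $\eta$ and $\eta'$ be independent random subsets of a finite set, each with an FKG law, such as two ferromagnetic Ising configurations. Theorem \ref{first} gives Sahi's inequalities for all events $\{S_i\subseteq\eta\cup\eta'\}$, with no hypothesis on the law of the union. Next, the intervals of $\{1,\dots,d\}$ form a reducible hypergraph, because the leftmost vertex is always a nest point. So Theorem \ref{second} applies to independent trials and the events that the window $W_i$ contains no run of $r_i$ failures.

Finally, the exponential formula gives
\[
1-\exp\E\log(1-F)=\sum_{n\geq1}\frac1{n!}E_n(F,\dots,F),
\qquad F=\sum_{j\geq1}g_js^j .
\]
Hence the left side has nonnegative coefficients in $s$ whenever all $g_j$ lie in one of the above cones. This is the generating series form of the conjecture in \cite{Sa}.

\subsection{Approach to the proofs}

The terms of \eqref{En} alternate in sign, whereas \eqref{cover} is multiplicative. The main step is to show that \eqref{cover}, for a family and all its subfamilies, forces $E_n\geq0$. By linear programming duality, in the form due to Bondareva \cite{Bo} and Shapley \cite{Sh}, \eqref{cover} provides constants $r_i$ with
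\[
\E f_C\leq\prod_{i\in C}r_i\quad\text{for all }C,\qquad \E f_{[n]}=\prod_{i=1}^nr_i .
\]
We compare the generating series of the $f_i$ with that of these constants, and obtain a recursion for $E_n$ in which every term is nonnegative.

To prove \eqref{cover} we take $m$ independent configurations and sort them, using the extension of the four functions theorem \cite{AD} due to Aharoni and Keich \cite{AK} and Rinott and Saks \cite{RS}. Ruozzi \cite{Ru} used such sorting to compare a log-supermodular model with its graph covers. Here the two sides of \eqref{cover} have different numbers of factors. We therefore add $m-k$ artificial configurations, which shift the sorted list in $P$ against the sorted list in $Q$.

For Theorem \ref{second} we integrate out nest points. The change of weights in this step comes from the counting algorithm of Brault-Baron, Capelli and Mengel \cite{BCM}. What we need in addition is that it can only increase the moments of subfamilies. Theorem \ref{third} comes from reading \eqref{En} as the Euler characteristic of a Chevalley--Eilenberg complex.

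\subsection{Plan of the paper}

Section \ref{sec2} concerns arbitrary nonnegative random variables and derives $E_n\geq0$ from the cover inequalities. In Section \ref{sec3} we verify these inequalities. Theorem \ref{first} is proved in subsection \ref{s31}, Corollary \ref{graph} in subsection \ref{s32}, and Theorem \ref{second} in subsection \ref{s33}. Subsection \ref{s34} shows where this method stops. Section \ref{sec4} proves Theorem \ref{third}. The appendix states the facts on order statistics that we use.

\section{Cover inequalities and the functionals $E_n$}\label{sec2}

In this section $f_1,\dots,f_n$ are bounded nonnegative random variables. For nonempty $C\subseteq[n]$ we put
\[
\beta(C)=\E f_C,\qquad E(C)=E_{|C|}(f_i:i\in C).
\]

\begin{definition}
The family $(f_i)$ \emph{satisfies the cover inequality} if \eqref{cover} holds for every $k\geq1$ and every $k$-cover of $[n]$.
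\end{definition}

\subsection{Toy model}

Let $n=3$ and $T=\beta(123)>0$. Put
\[
u_i=\beta(i)\,\beta([3]\setminus i)/T,\qquad u_0=\beta(1)\beta(2)\beta(3)/T,
\]
so that $E_3=T(2-u_1-u_2-u_3+u_0)$. The $1$-covers give $u_i\leq1$, which for increasing functions is just the FKG inequality. The $2$-cover $12,13,23$ gives $u_1u_2u_3\leq u_0$. Since $u_1+u_2+u_3-2\leq u_1u_2u_3$ on $[0,1]^3$, we get $E_3\geq0$. For general $n$ we replace this computation by an identity.

\subsection{A comparison identity}

We work in the ring $\mathbb R[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$ and write $t^C=\prod_{i\in C}t_i$. Put
\[
A=\sum_{C\neq\emptyset}(|C|-1)!\,\beta(C)\,t^C,\qquad G=e^{-A}.
\]
Expanding the exponential and using \eqref{En}, we have
\begin{equation}\label{gen}
G=1-\sum_{C\neq\emptyset}E(C)\,t^C .
\end{equation}

\begin{lemma}\label{identity}
Let $r_1,\dots,r_n$ be real numbers with $r_1\cdots r_n=\beta([n])$, and set
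\[
N(C)=(|C|-1)!\,\Big(\prod_{i\in C}r_i-\beta(C)\Big).
\]
Then, with $\pi$ running over the partitions of $[n]$,
\begin{equation}\label{rec}
(n-1)\,E([n])=\sum_{\pi}\prod_{C\in\pi}N(C)
+\sum_{\emptyset\neq C\subsetneq[n]}|C|\,N(C)\,E([n]\setminus C).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=\sum_ir_it_i$ and $N=\sum_CN(C)t^C$. Because $t_i^2=0$, the coefficient of $t^C$ in $-\log(1-R)$ is $(|C|-1)!\prod_{i\in C}r_i$. Hence $N=-\log(1-R)-A$, that is,
\[
G=(1-R)\,e^N .
\]
Let $\theta$ be the derivation with $\theta t^C=|C|t^C$. Then $\theta G=-Re^N+G\,\theta N$, and so
\[
G-\theta G=e^N-G\,\theta N .
\]
Take the coefficient of $t^{[n]}$, using \eqref{gen} and $N([n])=0$.
\end{proof}

\subsection{The positivity criterion}

\begin{lemma}\label{lp}
Suppose that $(f_i)$ satisfies the cover inequality and that $\beta([n])>0$. Then there are $r_1,\dots,r_n>0$ such that $\beta(C)\leq\prod_{i\in C}r_i$ for all nonempty $C$, with equality for $C=[n]$.
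\end{lemma}

\begin{proof}
Every $\beta(C)$ is positive, since $\beta([n])$ is. Minimize $\sum_i\rho_i$ over $\rho\in\mathbb R^n$ subject to
\[
\sum_{i\in C}\rho_i\geq\log\beta(C)\qquad(C\neq\emptyset).
\]
This program is feasible, and its value is at least $\log\beta([n])$. By duality, its value is the maximum of $\sum_C\lambda_C\log\beta(C)$ over the polytope
\[
\lambda_C\geq0,\qquad \sum_{C\ni i}\lambda_C=1\quad(i\in[n]).
\]
The maximum is attained at a vertex $\lambda$, which is rational. If $k$ is a common denominator, then taking each $C$ exactly $k\lambda_C$ times gives a $k$-cover. By \eqref{cover} the value is at most $\log\beta([n])$. Now put $r_i=e^{\rho_i}$ for a minimizer $\rho$.
\end{proof}

\begin{proposition}\label{criterion}
If every nonempty subfamily of $f_1,\dots,f_n$ satisfies the cover inequality, then $E_n(f_1,\dots,f_n)\geq0$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. If $\beta([n])=0$, the cover by singletons shows that some $f_i$ vanishes almost surely, and then every term of \eqref{En} is zero. Otherwise choose $r_i$ by Lemma \ref{lp}. In \eqref{rec} all $N(C)$ are then nonnegative, and all $E([n]\setminus C)$ are nonnegative by induction.
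\end{proof}

\section{Bipartite functions and reducible hypergraphs}\label{sec3}

For elements $z_1,\dots,z_m$ of a distributive lattice, $z_{(1)}\geq\dots\geq z_{(m)}$ denote their order statistics; see the appendix.

\subsection{Sorting with a shift}\label{s31}

We prove Theorem \ref{first}. Fix a $k$-cover $C_1,\dots,C_m$ of $[n]$, and note that $m\geq k$. We begin with a pointwise inequality.

\begin{lemma}\label{pointwise}
If $f_1,\dots,f_n$ are bipartite, then for all $a_1,\dots,a_m\in P$ and $x_1,\dots,x_m\in Q$,
\[
\prod_{j=1}^mf_{C_j}(a_j,x_j)\leq\prod_{s=1}^kf_{[n]}\big(a_{(s)},x_{(k+1-s)}\big).
\]
\end{lemma}

\begin{proof}
Fix $i$ and let $J=\{j:i\in C_j\}$, a set of $k$ elements. Let $a^J_{(s)}$ and $x^J_{(s)}$ be the order statistics of $(a_j)_{j\in J}$ and $(x_j)_{j\in J}$. In the lattice $P\times Q^{\mathrm{op}}$, the $s$-th order statistic of the pairs $(a_j,x_j)$, $j\in J$, is $(a^J_{(s)},x^J_{(k+1-s)})$. By \eqref{tw}, $f_i$ is log-supermodular on this lattice. Lemma \ref{sort} therefore gives
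\[
\prod_{j\in J}f_i(a_j,x_j)\leq\prod_{s=1}^kf_i\big(a^J_{(s)},x^J_{(k+1-s)}\big).
\]
By \eqref{os} we have $a^J_{(s)}\leq a_{(s)}$ and $x^J_{(s)}\leq x_{(s)}$. As $f_i$ is increasing, the inequality remains true when the superscripts $J$ are removed. Multiply over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
(a) Adjoin a new greatest element $\infty$ to each of $P$ and $Q$. The resulting lattices $\widehat P$ and $\widehat Q$ are distributive. Put
\[
L=\widehat P\times\widehat Q^{\,\mathrm{op}},\qquad M=2m-k .
\]
Extend $\mu$, $\nu$ and the $f_i$ by zero wherever an argument is $\infty$. Define functions on $L$ by
\[
\alpha_j(a,x)=
\begin{cases}
\mu(a)\nu(x)f_{C_j}(a,x),&1\leq j\leq m,\\
\one[a=\infty]\,\one[x=\infty],&m<j\leq M,
\end{cases}
\]
and
\[
\gamma_j(a,x)=
\begin{cases}
\one[a=\infty]\,\nu(x),&1\leq j\leq m-k,\\
\mu(a)\nu(x)f_{[n]}(a,x),&m-k<j\leq m,\\
\mu(a)\,\one[x=\infty],&m<j\leq M.
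\end{cases}
\]

We check that $\prod_j\alpha_j(z_j)\leq\prod_j\gamma_j(z_{(j)})$ for all $z_1,\dots,z_M\in L$. We may assume that the left side is nonzero. Then $z_j=(a_j,x_j)\in P\times Q$ for $j\leq m$, and $z_j=(\infty,\infty)$ for $j>m$. Order statistics are computed separately in the two factors. The element $\infty$ is greatest in $\widehat P$ and least in $\widehat Q^{\,\mathrm{op}}$. Hence
\begin{align*}
z_{(s)}&=\big(\infty,\ x_{(m+1-s)}\big)&&(1\leq s\leq m-k),\\
z_{(m-k+s)}&=\big(a_{(s)},\ x_{(k+1-s)}\big)&&(1\leq s\leq k),\\
z_{(m+s)}&=\big(a_{(k+s)},\ \infty\big)&&(1\leq s\leq m-k).
\end{align*}
It follows that
\[
\prod_{j=1}^M\gamma_j(z_{(j)})
=\prod_{j=1}^m\mu(a_{(j)})\cdot\prod_{j=1}^m\nu(x_{(j)})\cdot
\prod_{s=1}^kf_{[n]}\big(a_{(s)},x_{(k+1-s)}\big).
\]
By Lemma \ref{sort}, the first two products are at least $\prod_j\mu(a_j)$ and $\prod_j\nu(x_j)$ respectively. By Lemma \ref{pointwise}, the third is at least $\prod_jf_{C_j}(a_j,x_j)$. This is the required inequality.

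Theorem \ref{akrs} now gives $\prod_j\sum_L\alpha_j\leq\prod_j\sum_L\gamma_j$. The left side is $\prod_{j\leq m}\E f_{C_j}$, and the right side is $(\E f_{[n]})^k$.

(b) Since $E_n$ is multilinear, we may assume that each $f_i$ is bipartite. Part (a) applies to every subfamily, so Proposition \ref{criterion} gives the result.
\end{proof}

\subsection{Functions of two adjacent variables}\label{s32}

\begin{lemma}\label{chains}
If $P$ and $Q$ are chains and $U\subseteq P\times Q$ is an up-set, then $\one_U$ is bipartite.
\end{lemma}

\begin{proof}
Let $(a,x),(b,y)\in U$, say with $a\leq b$. If $x\geq y$, the two points on the right of \eqref{tw} are the given ones. If $x<y$, they are $(b,x)$ and $(a,y)$, and both lie above $(a,x)$.
\end{proof}

Definition \ref{bip} is preserved by pulling back along a pair of lattice homomorphisms $P'\to P$, $Q'\to Q$. So the lemma also applies to one coordinate on each side of a product of chains. In particular, $\one[S\subseteq\eta\cup\eta']=\prod_{v\in S}\max(\eta_v,\eta'_v)$ is bipartite, as used in the introduction.

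\begin{proof}[Proof of Corollary \ref{graph}]
Suppose first that each $\xi_v$ takes finitely many values. Let $P$ and $Q$ be the products of the ranges of the $\xi_v$ over the two sides of $\Gamma$. Their product measures are FKG measures. Each factor $\varphi$ or $\psi$ is a nonnegative linear combination of indicators of up-sets. These are bipartite, by Lemma \ref{chains} in the case of $\psi$ and trivially in the case of $\varphi$. Hence Theorem \ref{first}(b) applies.

In general, composing with quantile functions, we may assume that the $\xi_v$ are uniform on $(0,1)$. Divide $(0,1)$ into $D$ equal intervals, and replace each $\xi_v$ by the midpoint of its interval. The oscillations of an increasing function on the cells of the resulting grid telescope along each diagonal. So every factor changes by $O(1/D)$ in $L^1$. The factors are bounded, and thus every moment in \eqref{En} converges as $D\to\infty$.
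\end{proof}

\subsection{Elimination of nest points}\label{s33}

For $S\subseteq V$ and $0\leq w\leq1$, the \emph{clause} with support $S$ and weight $w$ is
\[
c_{S,w}(x)=
\begin{cases}
w,&\text{if }x_v=0\text{ for all }v\in S,\\
1,&\text{otherwise.}
\end{cases}
\]
Thus $c_{S,0}=\max_{v\in S}x_v$ for $S\neq\emptyset$, and $c_{\emptyset,w}$ is the constant $w$.

\begin{proposition}\label{clauses}
Let $\cH$ be reducible. Under any product measure, every finite family of clauses whose supports are empty or are edges of $\cH$ satisfies the cover inequality.
\end{proposition}

\begin{proof}
By continuity we may assume that $0<p_v<1$ for all $v$. We use induction on the number of deletions needed to reduce $\cH$.

Suppose that none is needed. Then $V=V_1\sqcup V_2$, and each support has at most one element in each part. Every clause is bipartite on $\{0,1\}^{V_1}\times\{0,1\}^{V_2}$. Indeed, the only instance of \eqref{tw} that is not an identity is $c(0,0)c(1,1)=w\leq1=c(1,0)c(0,1)$. So Theorem \ref{first}(a) applies.

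Otherwise let $v$ be the first nest point to be deleted, and put $p=p_v$ and $q=1-p$. Number the clauses $c_j=c_{S_j,w_j}$, $j\in J$, so that those with $v\in S_j$ are $c_1,\dots,c_l$, and $S_1\subseteq\dots\subseteq S_l$. For $B\subseteq[l]$ and $j\leq l$ put
\[
\sigma(B)=p+q\prod_{i\in B}w_i,\qquad
w_j'=\frac{\sigma([j])}{\sigma([j-1])}\in(0,1].
\]
The function $u\mapsto(p+qw_ju)/(p+qu)$ is nonincreasing for $u\geq0$. Hence
\[
\sigma(B\cup\{j\})\leq w'_j\,\sigma(B)\qquad\text{for }B\subseteq[j-1].
\]
Adding the elements of $B$ in increasing order, we obtain
\begin{equation}\label{tel}
\sigma(B)\leq\prod_{j\in B}w'_j,\qquad\text{with equality if }B=[s]\text{ for some }0\leq s\leq l .
\end{equation}

Put $c'_j=c_{S_j\setminus v,\,w'_j}$ for $j\leq l$, and $c'_j=c_j$ for the other $j$. Fix all variables except $x_v$. The indices $j\leq l$ for which $x$ vanishes on $S_j\setminus v$ form an initial segment $[s]$. For $C\subseteq J$, the average of $\prod_{j\in C\cap[l]}c_j$ over $x_v$ is $\sigma(C\cap[s])$, while
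\[
\prod_{j\in C\cap[l]}c'_j=\prod_{j\in C\cap[s]}w'_j .
\]
Multiply by the remaining clauses of $C$ and integrate. By \eqref{tel},
\[
\E c_C\leq\E c'_C\quad\text{for all }C\subseteq J,\qquad \E c_J=\E c'_J .
\]
The family $(c'_j)$ satisfies the cover inequality by induction, and therefore so does $(c_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By multilinearity we may assume that $f_i=\prod_{j\in J_i}c_j$, where the $c_j$ are clauses and the index sets $J_i$ are disjoint and nonempty. Replacing each index $i$ by the set $J_i$ turns a $k$-cover of $[n]$ into a $k$-cover of $\bigcup_iJ_i$. So $(f_i)$ satisfies the cover inequality by Proposition \ref{clauses}. The same holds for each subfamily, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Odd cycles}\label{s34}

Among graphs, the bipartite ones are exactly those to which this method applies.

\begin{proposition}
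Let $\Gamma$ be a finite graph. All nonempty subfamilies of the functions $\max(x_u,x_v)$, $uv\in\Gamma$, satisfy the cover inequality under all product measures if and only if $\Gamma$ is bipartite.
\end{proposition}

\begin{proof}
One direction follows from Proposition \ref{clauses}. For the other, take the edges of a cycle of length $2l+1$, and let all $p_v$ equal $p$. The $2l+1$ pairs of consecutive edges form a $2$-cover. Each pair has moment at least $p$, so the left side of \eqref{cover} is at least $p^{2l+1}$. A vertex cover of the cycle has at least $l+1$ elements, so the right side is $O(p^{2l+2})$ as $p\to0$.
\end{proof}

This does not contradict Sahi's conjecture. For the triangle,
\[
E_3=2(3p^2-2p^3)-3(2p-p^2)(p+p^2-p^3)+(2p-p^2)^3=p^3(1-p)^3 .
\]
The terms of lowest order cancel exactly. The next section shows that such terms can never have a negative sum.

\section{Low density and Lie algebra homology}\label{sec4}

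We prove Theorem \ref{third}. Put $A_C=\bigcap_{i\in C}A_i$ and $T=A_{[n]}$.

\subsection{The Lie algebra attached to a minimal element}

Let $\omega$ be minimal in $T$. For each $v\in\omega$ choose an index $o(v)$ such that $\omega\setminus v\notin A_{o(v)}$. Put
\[
\omega_C=\{v\in\omega:o(v)\in C\},\qquad
\cF_\omega=\{C\neq\emptyset:\omega_C\in A_C\}.
\]
Since the $A_i$ are up-sets, $\cF_\omega$ is closed under unions.

Let $\mathfrak f$ be the free Lie algebra over $\mathbb Q$ on $n$ generators, with its $\mathbb N^n$-grading. We define $\g_\omega$ to be the sum of the components $\mathfrak f_\delta$ such that the support of $\delta$ lies in $\cF_\omega$. It is a Lie subalgebra, because $\cF_\omega$ is closed under unions.

\begin{lemma}\label{euler}
We have
\[
\dim H_1(\g_\omega)_{(1,\dots,1)}
=\sum_{\pi\subseteq\cF_\omega}(-1)^{|\pi|-1}\prod_{C\in\pi}(|C|-1)!,
\]
where $\pi$ runs over the partitions of $[n]$ with all blocks in $\cF_\omega$.
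\end{lemma}

\begin{proof}
The component of $\mathfrak f$ of multidegree $\one_C$ has dimension $(|C|-1)!$; see \cite{Re}. So in the Chevalley--Eilenberg complex $\Lambda^\bullet\g_\omega$,
\[
\dim(\Lambda^k\g_\omega)_{(1,\dots,1)}
=\sum_{\pi\subseteq\cF_\omega,\ |\pi|=k}\ \prod_{C\in\pi}(|C|-1)! .
\]
By the Shirshov--Witt theorem, every subalgebra of a free Lie algebra over a field is free \cite{Re}. A free Lie algebra has $H_k=0$ for $k\geq2$ \cite[Section 7.2]{We}, and $H_0$ lies in multidegree zero. The formula follows on taking Euler characteristics in multidegree $(1,\dots,1)$.
\end{proof}

\subsection{The leading coefficients}

\begin{proof}[Proof of Theorem \ref{third}]
Expand
\[
\PP(A_C)=\sum_{X\in A_C}p^X\prod_{v\notin X}(1-p_v).
\]
Every monomial that occurs is $p^X$ for some $X\in A_C$. If $X$ is minimal in $A_C$, its coefficient is $1$.

(a) Fix a partition $\pi$. A contribution to the coefficient of $p^\omega$ in $\prod_{C\in\pi}\PP(A_C)$ comes from a decomposition $\omega=\bigsqcup_{C\in\pi}X_C$ with $X_C\in A_C$. By the choice of $o$, every subset of $\omega$ lying in $A_C$ contains $\omega_C$. The sets $\omega_C$, $C\in\pi$, are disjoint and have union $\omega$, so necessarily $X_C=\omega_C$. The same observation shows that $\omega_C$ is minimal in $A_C$ whenever it belongs to $A_C$. Hence the coefficient is $1$ if $\pi\subseteq\cF_\omega$, and $0$ otherwise. Now use \eqref{En} and Lemma \ref{euler}.

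(b) Any monomial of $E_n$ has the form $\prod_{C\in\pi}p^{X_C}$ with $X_C\in A_C$. Its support $\bigcup_CX_C$ lies in $T$, and so contains a minimal element $\omega$. Thus the monomial is either $p^\omega$ or a multiple of $p_vp^\omega$ for some $v$. In the second case it is at most $\max_vp_v\cdot\PP(T)$, since $p^\omega\leq\PP(T)$. We may take for $K$ the sum of the absolute values of the coefficients of $E_n$.
\end{proof}

\begin{remark}
Let all $p_v$ equal $p$. If $e_\omega>0$ for some $\omega$ of least cardinality in $T$, then $E_n>0$ for all small $p>0$. If all these $e_\omega$ vanish, as they do for the triangle, Theorem \ref{third} does not determine the sign of $E_n$.
\end{remark}

\section{Appendix: order statistics in distributive lattices}

Let $L$ be a finite distributive lattice. The \emph{order statistics} of $z_1,\dots,z_M\in L$ are
\begin{equation}\label{os}
z_{(s)}=\bigvee_{|J|=s}\ \bigwedge_{j\in J}z_j\qquad(1\leq s\leq M).
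\end{equation}
If $L$ is embedded as a sublattice of a Boolean cube, they are obtained by sorting each coordinate into decreasing order. In particular, reversing the order of $L$ reverses the list.

\begin{lemma}\label{sort}
Let $h:L\to[0,\infty)$ be log-supermodular, that is, $h(z)h(z')\leq h(z\vee z')h(z\wedge z')$. Then $\prod_jh(z_j)\leq\prod_jh(z_{(j)})$.
\end{lemma}

\begin{proof}
Replacing $(z_j,z_{j+1})$ by $(z_j\vee z_{j+1},z_j\wedge z_{j+1})$ does not decrease the product. Do this for $j=1,\dots,M-1$ in turn, and repeat the whole pass $M$ times. This sorts every coordinate.
\end{proof}

\begin{theorem}[Aharoni--Keich \cite{AK}, Rinott--Saks \cite{RS}]\label{akrs}
Let $\alpha_j,\gamma_j:L\to[0,\infty)$, $1\leq j\leq M$, satisfy
\[
\prod_{j=1}^M\alpha_j(z_j)\leq\prod_{j=1}^M\gamma_j(z_{(j)})
\qquad\text{for all }z_1,\dots,z_M\in L .
\]
Then
\[
\prod_{j=1}^M\sum_{z\in L}\alpha_j(z)\leq\prod_{j=1}^M\sum_{z\in L}\gamma_j(z).
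\]
\end{theorem}

\end{document}
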